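\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Displaying all $k$-blocks canonically]{Canonical tree-decompositions that display all $k$-blocks up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

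\begin{document}

\begin{abstract}
Carmesin and Gollin showed that those $k$-blocks of a finite graph which are parts of tree-decompositions of adhesion less than $k$ are all parts of a single canonical one, which also distinguishes the $k$-profiles efficiently.

We extend this to arbitrary $k$-blocks. If some tree-decomposition of adhesion less than $k$ places a $k$-block in a part with $j$ further vertices, then our canonical tree-decomposition places it in a part with at most $3k^3j$ further vertices. The theorem of Carmesin and Gollin is the case $j=0$, and a factor of $k-2$ is unavoidable. The corresponding bound holds for all $k$-profiles, and so for all $k$-tangles. Moreover, every separation of order less than $k$ cuts off fewer than $4k^4$ vertices from the part of any $k$-profile.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The highly connected regions of a graph $G$ can be described by its \emph{$k$-tangles}~\cite{RS}, or by its \emph{$k$-blocks}: the maximal sets of at least $k$ vertices that no separation of order less than $k$ splits. Both give rise to \emph{$k$-profiles}. For finite $G$, Carmesin, Diestel, Hamann and Hundertmark~\cite{canon1} found tree-decompositions of adhesion less than $k$ that tell all $k$-profiles apart and are \emph{canonical}, that is, invariant under $\Aut(G)$.

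In a tree-decomposition of adhesion less than $k$, each $k$-block $b$ lies in exactly one part. The other vertices of that part are \emph{junk}, and one would like to have as little of it as possible~\cite{canon2}. Let $j(b)$ be the least number of such vertices, taken over all tree-decompositions of $G$ of adhesion less than $k$. The blocks with $j(b)=0$ are called \emph{separable}. Carmesin and Gollin~\cite{CG} confirmed a conjecture of Diestel by removing all junk around the separable blocks, canonically and while distinguishing the $k$-profiles efficiently. Albrechtsen~\cite{AlbBlocks} gave a shorter proof and extended the result to locally finite graphs. Neither theorem bounds the junk around a block with $j(b)\geq 1$.

In this paper we dispense with the assumption of separability.

\begin{thmintro}\label{thm:blocks}
Let $k\geq 1$, and let $G$ be finite, or connected and locally finite. Then the $k$-profiles of $G$ can be distinguished efficiently by a canonical tree-decomposition of adhesion less than $k$ in which every $k$-block $b$ lies in a part with at most $3k^3j(b)$ vertices outside $b$.
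\end{thmintro}

For finite graphs we can treat all profiles, and we can also bound the junk without comparing with other tree-decompositions. The \emph{core} of a profile $P$ is the set $c(P):=\bigcap_{(A,B)\in P}B$. If $P$ comes from a block, then $c(P)$ is that block.

\begin{thmintro}\label{thm:profiles}
If $G$ is finite, the tree-decomposition in Theorem~\ref{thm:blocks} can be chosen so that, for every $k$-profile $P$, the part $Z$ inhabited by $P$ satisfies
\begin{enumerate}
\item[(i)] $\abs{Z\sm c(P)}\leq 3k^3\abs{Z'\sm c(P)}$ for every part $Z'$ that $P$ inhabits in any tree-decomposition of $G$ of adhesion less than $k$;
\item[(ii)] $\abs{Z\cap A}\leq 4k^3\abs{A\cap B}$ for every $(A,B)\in P$.
\end{enumerate}
\end{thmintro}

The same bounds hold for the maximal robust profiles of all orders at once (Corollary~\ref{cor:robust}), which extends the second main theorem of~\cite{CG}. Example~\ref{ex:lower} shows that the factor $3k^3$ cannot be lowered below $k-2$, nor the factor $4k^3$ to $k/9$. So the best factors grow at least linearly and at most cubically in $k$. We do not determine their exact order.

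The closest earlier work on non-separable blocks and tangles is by Erde~\cite{Erde}, who removes certain vertices from the parts that tangles inhabit, and by Albrechtsen~\cite{AlbOpt}. She makes the part of each $k$-tangle as small as possible among the parts inhabited by that tangle alone. Her tree-decompositions need not be canonical, and Example~\ref{ex:lower} shows that canonical parts cannot in general have minimum size. Property (ii) says that the inhabited parts are `unbreakable'. Without canonicity, bounds of this kind go back to Thomas's lean tree-decompositions~\cite{Thomas}. Invariant decompositions into unbreakable parts have been used, in a different setting, for isomorphism testing~\cite{LPPS}.

Our parts are simply the smallest invariant ones available, and the work lies in bounding their size. We average an optimal non-canonical part over the automorphisms to obtain weights on the vertices. We then divide the vertices of low weight invariantly into pieces, and show that a smallest invariant part has few vertices in each piece. That last step is an equivariant form of the exchange argument for lean tree-decompositions~\cite{BD,Thomas}. The control of the pieces is related in spirit to the bounds of DeVos and Mohar~\cite{DM} for small separations in vertex-transitive graphs, though we do not use their results.

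Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:methods} contains the exchange and averaging arguments. The theorems and the example follow in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is a graph with vertex set $V$. It is finite except in Theorem~\ref{thm:locfin}. A set of vertices is \emph{connected} if it induces a non-empty connected subgraph, and we identify components with their vertex sets. We write $N(C)$ for the set of neighbours of $C$ outside $C$. Our terminology follows~\cite{CG}.

\subsection{Separations}
A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{separator} is $\partial s:=A\cap B$, its \emph{order} is $\abs{s}:=\abs{A\cap B}$, and its \emph{inverse} is $s^*:=(B,A)$. We put $s^\circ:=A\sm B$ and say that $s$ \emph{hides} the elements and the subsets of $s^\circ$.

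Given also $u=(C,D)$, we write $s\leq u$ if $A\se C$ and $B\supseteq D$, and we put
\[
s\wedge u:=(A\cap C,B\cup D),\qquad s\vee u:=(A\cup C,B\cap D).
\]
These are separations with separators inside $\partial s\cup\partial u$. They satisfy $(s\wedge u)^\circ=s^\circ\cap u^\circ$ and $(s\vee u)^\circ=s^\circ\cup u^\circ$, and counting gives
\begin{equation}\label{eq:mod}
\abs{s\wedge u}+\abs{s\vee u}=\abs{s}+\abs{u}=\abs{s\wedge u^*}+\abs{s^*\wedge u}.
\end{equation}
A \emph{lattice} is a set of separations closed under $\wedge$ and $\vee$.

Every $C\se V$ defines the separation $s_C:=(C\cup N(C),V\sm C)$. If $s$ hides $C$, then $s_C\leq s$.

\subsection{Tree-decompositions}
Let $\Tcal=(T,(V_t)_{t\in V(T)})$ be a tree-decomposition of $G$, with \emph{parts} $V_t$. An edge $e$ of $T$, directed from $t'$ to $t$, \emph{induces} the separation $(A,B)$ in which $A$ and $B$ are the unions of the parts in the components of $T-e$ containing $t'$ and $t$, respectively. Its separator is the \emph{adhesion set} $V_{t'}\cap V_t$. The \emph{adhesion} of $\Tcal$ is the largest size of an adhesion set.

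We write $\sigma_t$ for the set of separations induced by the edges at $t$, directed towards $t$. They hide no vertex of $V_t$, and each component of $G-V_t$ is hidden by one of them.

We call $\Tcal$ \emph{canonical} if for every $\varphi\in\Aut(G)$ there is $\psi\in\Aut(T)$ with $\varphi(V_t)=V_{\psi(t)}$ for all $t$.

\subsection{Profiles}
A \emph{$k$-profile}, or profile of \emph{order} $k$, is a set $P$ of separations of order less than $k$ that contains exactly one of $s$ and $s^*$ whenever $\abs{s}<k$, and satisfies
\begin{enumerate}
\item[(P1)] if $s\in P$, $u\leq s$ and $\abs{u}<k$, then $u\in P$;
\item[(P2)] if $s,u\in P$, then $(s\vee u)^*\notin P$; thus $s\vee u\in P$ if $\abs{s\vee u}<k$.
\end{enumerate}
By (P1) we have $(X,V)\in P$ whenever $\abs{X}<k$. So, as in~\cite{CG}, our profiles are those that other authors call regular. All $k$-tangles are $k$-profiles, and a $k$-block $b$ gives the $k$-profile $P_k(b)$ of all separations of order less than $k$ that hide no vertex of $b$. The core $c(P)$ consists of the vertices hidden by no separation in $P$. The maximality of $b$ gives $c(P_k(b))=b$.

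We say that $P$ \emph{inhabits} a node $t$, or its part $V_t$, if $\sigma_t\se P$. By (P1) it inhabits at most one node. If the adhesion is less than $k$, then $P_k(b)$ inhabits $V_t$ if and only if $b\se V_t$.

\begin{lemma}\label{lem:components}
Let $P$ be a $k$-profile and $\abs{s}<k$. If $s_C\in P$ for every component $C$ of $G[s^\circ]$, then $s\in P$.
\end{lemma}

\begin{proof}
Start with $(\partial s,V)\in P$ and join the separations $s_C$ to it one by one. The separator remains $\partial s$, so we stay in $P$ by (P2), and we end at $s$.
\end{proof}

The next lemma is the usual existence of leftmost and rightmost minimum separations; compare~\cite{GS}.

\begin{lemma}\label{lem:lattice}
Let $L$ be a lattice that meets a profile $P$, and let $m$ be the least order of a separation in $L\cap P$. Among the separations of order $m$ in $L\cap P$ there are a least one, $\lambda(L)$, and a greatest one, $\mu(L)$. Every $s\in L$ with $s<\lambda(L)$ has order greater than $m$.
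\end{lemma}

\begin{proof}
Let $s,u\in L\cap P$ have order $m$. By (P1) and the choice of $m$ we have $\abs{s\wedge u}\geq m$, and by (P2) we have $\abs{s\vee u}\geq m$. By~\eqref{eq:mod} both orders equal $m$, so both separations lie in $L\cap P$. Hence the separations of order $m$ in $L\cap P$ form a finite lattice, which gives $\lambda(L)$ and $\mu(L)$. The last assertion follows from (P1).
\end{proof}

A separation $s$ \emph{distinguishes} two profiles if one contains $s$ and the other $s^*$. It does so \emph{efficiently} if no separation of smaller order distinguishes them. A tree-decomposition distinguishes a set of profiles efficiently if any two of them are distinguished efficiently by a separation that it induces.

A $k$-profile $Q$ is \emph{$r$-robust} if, whenever $u\in Q$ and $\abs{s}\leq r$, one of $u\vee s$ and $u\vee s^*$ lies in $Q$ or has order at least $k-1$. It is \emph{robust} if this holds for all $r$. Every $k$-profile is $(k-1)$-robust by (P2). We call a set $\Pcal$ of profiles \emph{$r$-admissible} if it is invariant under $\Aut(G)$, its members are $r$-robust and of order at most $r+1$, and any two of them are distinguished by some separation.

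We start from the following theorem of Diestel, Hundertmark and Lemanczyk~\cite{DHL}, in the form given by~\cite[Theorem~2.8]{CG}.

\begin{theorem}\label{thm:start}
Every $r$-admissible set $\Pcal$ of profiles is distinguished efficiently by some canonical tree-decomposition.
\end{theorem}

In such a tree-decomposition, contract every edge whose separations do not distinguish two members of $\Pcal$ efficiently, and unite the corresponding parts. The result is canonical, has adhesion at most $r$, and still distinguishes $\Pcal$ efficiently. We call it a \emph{reduced} tree-decomposition for $\Pcal$.

\begin{lemma}\label{lem:reduced}
In a reduced tree-decomposition for $\Pcal$, every $P\in\Pcal$ inhabits a node $t$, and distinct profiles inhabit distinct nodes. Every $u\in\sigma_t$ distinguishes $P$ efficiently from some $Q\in\Pcal$, and hides a connected set $C$ with $N(C)=\partial u$.
\end{lemma}

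\begin{proof}
Let $k$ be the order of $P$. Direct each edge of $T$ whose adhesion set has size less than $k$ so that it induces a separation in $P$. By (P1) no two of these edges point away from each other. So there is a node $t$ towards which they all point.

Let $u\in\sigma_t$. It distinguishes some $Q,Q'\in\Pcal$ efficiently, with $u^*\in Q$ and $u\in Q'$. The choice of $t$ gives $Q\neq P$. So some edge induces a separation $s\in P$ that distinguishes $P$ and $Q$ efficiently. As this edge points towards $t$, we have $s\leq u$ or $s\leq u^*$. The latter would put $s$ into $Q$, so $s\leq u$. If $\abs{s}<\abs{u}$, then $s\in Q'$, contrary to the efficiency of $u$. Hence $\abs{u}\leq\abs{s}<k$. Thus $u\in P$, and $u$ distinguishes $P$ and $Q$ efficiently. In particular $P$ inhabits $t$. Two profiles in $\Pcal$ direct some edge in opposite ways, so their nodes differ.

By Lemma~\ref{lem:components} there is a component $C$ of $G[u^\circ]$ with $s_C\notin Q$. Since $N(C)\se\partial u$, we have $s_C^*\in Q$ and $s_C\in P$. Efficiency gives $N(C)=\partial u$.
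\end{proof}

\section{Construction methods}\label{sec:methods}

For this section, fix an $r$-admissible set $\Pcal$, a reduced tree-decomposition for it, and a $k$-profile $P\in\Pcal$. Let $t$ be the node that $P$ inhabits, and let $c:=c(P)$. The symbols $\lambda$ and $\mu$ of Lemma~\ref{lem:lattice} refer to this $P$.

Let $\Gamma$ be the group of automorphisms of $G$ that fix $P$. The words `invariant', `image' and `orbit' refer to $\Gamma$, and $\Gamma S$ denotes the union of the images of a set $S$. Note that $V_t$ and $\sigma_t$ are invariant.

\subsection{Obtaining homes from crossing separations}

A set $Z\se V$ is a \emph{home} of $P$ if $s_C\in P$ for every component $C$ of $G-Z$. Every home includes $c$. We put
\[
j(P):=\min\{\abs{Z\sm c} : Z\text{ is a home of }P\}.
\]

\begin{remark}\label{rem:homes}
By (P1), every part inhabited by $P$ is a home. Conversely, a home $Z$ is inhabited by $P$ in the star-shaped tree-decomposition with central part $Z$ and a part $C\cup N(C)$ for each component $C$ of $G-Z$. This has adhesion less than $k$. In particular, $j(P_k(b))=j(b)$ for every $k$-block $b$.
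\end{remark}

The following lemma produces invariant homes from families of separations that may cross. Its proof is the uncrossing familiar from minimum edge cuts~\cite{GH}.

\begin{lemma}\label{lem:uncross}
Let $Y\se V$ be invariant. Suppose that every vertex outside $Y$ is hidden by some $s\in P$ with $\partial s\se Y$. Then $Y$ includes an invariant home.
\end{lemma}

\begin{proof}
For $x\notin Y$ let $L_x$ be the lattice of separations that hide $x$ and have their separator in $Y$, and put $\ell_x:=\lambda(L_x)$. We claim that any two sets $\ell_x^\circ$ and $\ell_y^\circ$ are either comparable by inclusion, or disjoint with no edge between them.

Suppose that $\ell_y$ hides $x$. As $\ell_x\vee\ell_y\in L_y$, its order is at least $\abs{\ell_y}$ by (P2). By~\eqref{eq:mod}, the separation $\ell_x\wedge\ell_y\in L_x$ has order at most $\abs{\ell_x}$. Lemma~\ref{lem:lattice} gives $\ell_x\leq\ell_y$. The case that $\ell_x$ hides $y$ is symmetric.

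In the remaining case $\ell_y^*$ hides $x$ and $\ell_x^*$ hides $y$, because $x,y\notin Y$. So $\ell_x\wedge\ell_y^*\in L_x$ and $\ell_y\wedge\ell_x^*\in L_y$. By~\eqref{eq:mod} and symmetry we may assume that $\abs{\ell_x\wedge\ell_y^*}\leq\abs{\ell_x}$. Lemma~\ref{lem:lattice} gives $\ell_x\leq\ell_y^*$, and the claim follows.

The set $Z:=V\sm\bigcup_{x\notin Y}\ell_x^\circ$ is an invariant subset of $Y$. By the claim, each component $C$ of $G-Z$ is hidden by a single $\ell_x$. Its neighbours lie in $Z$, so $N(C)\se\partial\ell_x$. Thus $s_C\in P$ by (P1).
\end{proof}

\subsection{Shrinking an invariant home}

We need our homes to lie inside $V_t$. The next lemma moves separators there without increasing their size. Efficiency is used for similar purposes in~\cite{AlbOpt,Erde}.

\begin{lemma}\label{lem:project}
For every $s=(A,B)\in P$ there is $s'=(A',B')\in P$ with
\[
\abs{s'}\leq\abs{s},\qquad \partial s'\se V_t,\qquad A\cap V_t\se A',\qquad B\cap V_t\se B'.
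\]
Each vertex of $\partial s'\sm\partial s$ lies in $\partial u$ for some $u\in\sigma_t$ that hides a vertex of $\partial s$.
\end{lemma}

\begin{proof}
Let $u=(C,D)\in\sigma_t$, and let $Q$ be as in Lemma~\ref{lem:reduced}. We claim that one of $s\vee u$ and $s\wedge u^*$ has order at most $\abs{s}$. If not, then $s\wedge u$ and $s^*\wedge u$ have order less than $\abs{u}$ by~\eqref{eq:mod}. They lie in $P$ by (P1), and hence in $Q$ by the efficiency of $u$. So their inverses $u^*\vee s^*$ and $u^*\vee s$ lie outside $Q$ and have smaller order than $u^*\in Q$. As $\abs{s}\leq r$, this contradicts the $r$-robustness of $Q$.

Replace $s$ by one of $(A\cup C,B\cap D)$ and $(A\cap D,B\cup C)$ that has order at most $\abs{s}$. It lies in $P$ by (P2) or (P1). Since $V_t\se D$, neither side loses a vertex of $V_t$. The separator loses all vertices hidden by $u$ and gains only vertices of $\partial u\se V_t$. We obtain $s'$ by performing this step in turn for each $u\in\sigma_t$ that hides a vertex of the original separator.
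\end{proof}

Call $Z$ a \emph{best invariant home} if it minimises $\abs{Z\sm c}$ among the invariant homes included in $V_t$. There is one, as $V_t$ is an invariant home.

\begin{lemma}\label{lem:exchange}
Let $Z$ be a best invariant home, let $W\se V$ be invariant, and let $K$ be a component of $G[W]$.
\begin{enumerate}
\item[(i)] If some $s\in P$ hides $K$, then $\abs{Z\cap K}<k$.
\item[(ii)] If $s_K\in P$, then $\abs{Z\cap K}\leq\abs{N(K)\sm Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) put $F:=\emptyset$. For (ii) put $s:=s_K$ and $F:=Z\cap N(K)$. In both cases it suffices to show that $\abs{Z\cap K}\leq\abs{s}-\abs{F}$, and we may assume that $K$ meets $Z$.

Let $L$ be the lattice of all separations $(A,B)$ with
\[
Z\cap K\se A\qquad\text{and}\qquad F\se A\cap B\se V_t.
\]
By Lemma~\ref{lem:project} it meets $P$, and $\ell:=\lambda(L)$ has order at most $\abs{s}$. Let $n$ be the number of images of $K$; they are pairwise disjoint. Every element of $\Gamma$ that fixes $K$ also fixes $L$, and hence $\ell$. So $\ell$ has images $\ell_1,\dots,\ell_m$ with $m\leq n$. Consider the invariant set
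\[
Y:=(Z\sm\Gamma K)\cup\partial\ell_1\cup\dots\cup\partial\ell_m\se V_t.
\]
Every vertex of $Z\sm Y$ is hidden by some $\ell_i$.

We verify the hypothesis of Lemma~\ref{lem:uncross}. Let $x\notin Y$. If some $\ell_i$ hides $x$, there is nothing to show. Otherwise every $\ell_i^*$ hides $x$, and $x$ lies in a component $C$ of $G-Z$. Put
\[
p_0:=s_C\qquad\text{and}\qquad p_i:=p_{i-1}\wedge\ell_i^*\quad(1\leq i\leq m).
\]
Each $p_i$ hides $x$, hides no vertex of $Z$, and has its separator in $V_t$. If $\ell_i=\gamma\ell=\lambda(\gamma L)$ with $\gamma\in\Gamma$, the last two properties show that $\ell_i\wedge p_{i-1}^*\in\gamma L$. So this separation has order at least $\abs{\ell_i}$ by Lemma~\ref{lem:lattice}, and \eqref{eq:mod} gives $\abs{p_i}\leq\abs{p_{i-1}}$. Hence $p_m\in P$ by (P1). Its separator lies in $Z\cup Y$ and contains no vertex hidden by any $\ell_i$. Thus $\partial p_m\se Y$, as required.

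So $Y$ includes an invariant home, and $\abs{Y\sm c}\geq\abs{Z\sm c}$. Now $Y$ arises from $Z$ by deleting $n\abs{Z\cap K}$ vertices and then adding at most $m(\abs{\ell}-\abs{F})$ vertices, because $\Gamma F\se Z\sm W\se Z\sm\Gamma K$. Both sets include $c$. Therefore $\abs{Z\cap K}\leq\abs{\ell}-\abs{F}\leq\abs{s}-\abs{F}$.
\end{proof}

\subsection{Averaging over the automorphisms}

We now construct the sets $K$ to which Lemma~\ref{lem:exchange} will be applied.

Call $S\se V$ \emph{small} if some separation in $P$ hides it. The least order of such a separation is the \emph{rank} $\rk(S)$. Sets that are not small have rank $k$. The rank is monotone and invariant. For a small set $S$, let $L_S$ be the lattice of all separations hiding $S$, and define the \emph{closure} and the \emph{span} of $S$ by
\[
\cl(S):=\lambda(L_S)^\circ\qquad\text{and}\qquad\spn(S):=\mu(L_S)^\circ.
\]
Both include $S$ and have the same rank as $S$.

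\begin{lemma}\label{lem:rank}
Let $S$ be small.
\begin{enumerate}
\item[(i)] If $S\se S'$ and $\rk(S')=\rk(S)$, then $\spn(S')=\spn(S)$. In particular, adding to $S$ a vertex outside $\spn(S)$ increases its rank.
\item[(ii)] If $S$ is connected, then $\cl(S)$ is connected and $s_{\cl(S)}\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The separation $\mu(L_{S'})$ hides $S$ and has order $\rk(S)$, so $\mu(L_{S'})\leq\mu(L_S)$. Hence $\mu(L_S)$ hides $S'$, which gives the reverse inequality.

(ii) Let $C$ be the component of $G[\cl(S)]$ that includes $S$. Then $s_C\in L_S$, $s_C\leq\lambda(L_S)$ and $\abs{s_C}\leq\rk(S)$. So $s_C=\lambda(L_S)$ by Lemma~\ref{lem:lattice}.
\end{proof}

A \emph{transversal} is a set $X\se V$ such that all components of $G-X$ are small. Every home is a transversal, and every transversal includes $c$. A transversal $X$ is \emph{optimal} if it minimises $\abs{X\sm c}$. It need be neither invariant nor a subset of $V_t$.

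\begin{lemma}\label{lem:transversal}
Let $X$ be an optimal transversal.
\begin{enumerate}
\item[(i)] $\abs{X\cap A}\leq\abs{A\cap B}$ for every $(A,B)\in P$.
\item[(ii)] $X$ is a home; thus $\abs{X\sm c}=j(P)$.
\item[(iii)] If $X$ avoids a connected set $S$, then $S$ is small and $X$ avoids $\cl(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $X':=(X\sm A)\cup(A\cap B)$. A component of $G-X'$ either lies in $A\sm B$, or lies in $B\sm A$ and avoids $X$. In both cases it is small. So $X'$ is a transversal, and the optimality of $X$ gives (i).

(ii) Let $C$ be a component of $G-X$, and let $(A,B)\in P$ of order $\rk(C)$ hide $C$. Then $N(C)\se X\cap A$, so $\abs{s_C}\leq\rk(C)$ by (i). Hence $s_C\in P$ by (P1), and $\abs{s_C}=\rk(C)$.

(iii) Let $C$ be the component of $G-X$ including $S$. Then $S$ is small; put $\ell:=\lambda(L_S)$. As $\ell\vee s_C$ hides $C$, its order is at least $\rk(C)=\abs{s_C}$ by (P2). So $\ell\wedge s_C\in L_S$ has order at most $\abs{\ell}$. Lemma~\ref{lem:lattice} gives $\ell\leq s_C$, and hence $\cl(S)\se C$.
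\end{proof}

Fix an optimal transversal and let $\Xcal$ be the set of its images, all of which are optimal. For $S\se V$ put
\[
q(S):=\frac{\abs{\{X\in\Xcal : X\cap S\neq\emptyset\}}}{\abs{\Xcal}},
\qquad
w(S):=\frac{1}{\abs{\Xcal}}\sum_{X\in\Xcal}\abs{X\cap S}.
\]
We call $w(S)$ the \emph{weight} of $S$. Both functions are monotone and invariant, $q$ is subadditive, $w$ is additive, and $q\leq w$ with equality on single vertices. Lemma~\ref{lem:transversal} yields
\begin{enumerate}
\item[(W1)] $w(V\sm c)=j(P)$, and $w(A)\leq\abs{A\cap B}$ for every $(A,B)\in P$;
\item[(W2)] if $S$ is connected and $q(S)<1$, then $S$ is small and $q(\cl(S))=q(S)$.
\end{enumerate}

The next lemma is the main step. A connected union of many images of a set $S$ may well meet every member of $\Xcal$. Nevertheless, symmetry forces it to be small as soon as $S$ is connected and $q(S)<1/k^2$.

\begin{lemma}\label{lem:growth}
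Let $O\se V$ be an orbit, and let $K$ be a connected set. Suppose that every vertex of $K$ lies in a connected set $S$ that meets $O$ and has $q(S)<1/k^2$. Then $K$ is small.
\end{lemma}

\begin{proof}
For vertices $x,y$ let $d(x,y)$ be the least value of $q$ on a connected set containing both, or $\infty$ if there is no such set. The function $d$ is symmetric and invariant, and satisfies the triangle inequality. For each $x\in K$ choose $v_x\in O$ with $d(v_x,x)<1/k^2$. For $v\in O$ and $i\geq 0$ put
\[
B_i(v):=\{x\in V : d(v,x)<(2i+1)/k^2\}.
\]
We have $q(\{v\})<1/k^2$, so $v\in B_0(v)$. The numbers $r_i:=\rk(B_i(v))$ do not depend on $v\in O$, and $r_0\leq r_1\leq\dots\leq k$.

If the vertices of $O$ have rank $0$, then every component of $G$ meeting $O$ is small, and hence so is $K$. We may thus assume that they have positive rank.

Suppose first that $r_i=r_{i+1}<k$ for some $i$. If $x,y\in K$ are adjacent, then $d(v_x,v_y)<2/k^2$. So $B_{i+1}(v_x)$ includes both $B_i(v_x)$ and $B_i(v_y)$, and by Lemma~\ref{lem:rank}\,(i) these three sets have the same span. As $K$ is connected, the small set $\spn(B_i(v_x))$ is the same for all $x\in K$. It contains each such $x$, so $K$ is small.

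Otherwise $r_i\geq i+1$ for all $i<k$. Fix $v\in O$. We construct connected sets $S_0\se\dots\se S_{k-1}$ with
\[
\rk(S_i)\geq i+1\qquad\text{and}\qquad q(S_i)<(i+1)^2/k^2,
\]
starting with $S_0:=\{v\}$. Let $1\leq i<k$. If $\rk(S_{i-1})>i$, take $S_i:=S_{i-1}$. If not, then $\spn(S_{i-1})$ has rank $i<r_i$, so it misses some $x\in B_i(v)$. Obtain $S_i$ by adding to $S_{i-1}$ a connected set that contains $v$ and $x$ and on which $q$ is less than $(2i+1)/k^2$. The rank increases by Lemma~\ref{lem:rank}\,(i), and $q(S_i)<(i^2+2i+1)/k^2$.

Now $S_{k-1}$ is connected and not small, although $q(S_{k-1})<1$. This contradicts (W2).
\end{proof}

\begin{construction}\label{constr:pieces}
Put $\delta:=1/(3k^2)$. Let $H$ be the set of vertices of weight at least $\delta$; it includes $c$. A \emph{seed} is a connected set $S\se V\sm H$ with $\delta\leq w(S)<2\delta$. Every connected subset of $V\sm H$ of weight at least $\delta$ includes a seed, which we find by growing a connected subset one vertex at a time.

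Choose a maximal family of seeds $S_1,\dots,S_n$ for which the sets $\Gamma S_i$ are pairwise disjoint, and let $U:=\bigcup_i\Gamma S_i$. As $U$ is invariant, maximality implies that every component $E$ of $G-(H\cup U)$ has weight less than $\delta$.

If $E$ has no neighbour in $U$, we call it a \emph{thin piece}. Otherwise we assign $E$ to the least $i$ for which it has a neighbour in $\Gamma S_i$. Let $W_i$ be the union of $\Gamma S_i$ and all components assigned to $i$. The sets $W_i$ are invariant and pairwise disjoint. The components of the graphs $G[W_i]$ are the \emph{thick pieces}.
\end{construction}

\begin{lemma}\label{lem:pieces}
The pieces partition $V\sm H$ into connected sets, and
\begin{enumerate}
\item[(i)] every thick piece is small and has weight at least $\delta$;
\item[(ii)] every thin piece $E$ is a component of $G-H$, and $s_E\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
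The first assertion holds by construction.

(i) Every vertex of $W_i$ lies in a connected subset of $W_i$ of the form $\gamma S_i$ or $E\cup\gamma S_i$, where $\gamma\in\Gamma$ and $E$ is assigned to $i$. Such a set has weight at least $\delta$ and less than $3\delta=1/k^2$. Apply Lemma~\ref{lem:growth} with the orbit of any vertex of $S_i$.

(ii) All neighbours of $E$ lie in $H$, so $E$ is a component of $G-H$. By (W2) it is small and $q(\cl(E))=q(E)<\delta$. So $\cl(E)$ avoids $H$. Lemma~\ref{lem:rank}\,(ii) now gives $\cl(E)=E$ and $s_E\in P$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first count the vertices of a best invariant home, keeping the notation of Section~\ref{sec:methods}.

\begin{lemma}\label{lem:count}
Every best invariant home $Z$ satisfies $\abs{Z\sm c}\leq 3k^3j(P)$, and $\abs{Z\cap A}\leq 4k^3\abs{A\cap B}$ for all $(A,B)\in P$.
\end{lemma}

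\begin{proof}
We show that every separation $(A,B)$, whether in $P$ or not, satisfies
\begin{equation}\label{eq:count}
\abs{(Z\cap A)\sm c}\leq 3k^3\,w(A\sm c)+k\abs{A\cap B}.
\end{equation}
By Lemmas~\ref{lem:pieces} and~\ref{lem:exchange}\,(i), every piece contains fewer than $k$ vertices of $Z$. A piece that meets $A$ either meets $A\cap B$ or lies in $A\sm B$. The pieces meeting $A\cap B$ contain at most $k\abs{A\cap B}$ vertices of $Z$ in total. The thick pieces in $A\sm B$ contain at most $k\,w(A\sm H)/\delta$.

Now consider the thin pieces $E\se A\sm B$ that meet $Z$. Their neighbours lie in $H\cap A$, and $\abs{Z\cap E}\leq\abs{N(E)\sm Z}$ by Lemma~\ref{lem:exchange}\,(ii). Let $h\in(H\cap A)\sm Z$, and let $C$ be the component of $G-Z$ containing $h$. If $h\in N(E)$, then a path from $h$ through $E$ to $Z$ shows that $N(C)$ meets $E$. Since $\abs{N(C)}<k$, this happens for fewer than $k$ of our pieces $E$. So together they contain at most $k\abs{(H\cap A)\sm Z}$ vertices of $Z$.

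It remains to count the vertices of $(Z\cap H\cap A)\sm c$. As $c\se Z$, these and the vertices counted in the previous paragraph number at most
\[
k\abs{(H\cap A)\sm c}\leq k\,w\big((H\cap A)\sm c\big)/\delta.
\]
Since $k/\delta=3k^3$, the three bounds add up to~\eqref{eq:count}.

For the separation $(V,\emptyset)$, \eqref{eq:count} and (W1) give the first assertion. Every vertex of $c$ has weight $1$, so \eqref{eq:count} also gives $\abs{Z\cap A}\leq 3k^3w(A)+k\abs{A\cap B}$. For $(A,B)\in P$ this is at most $4k^3\abs{A\cap B}$ by (W1).
\end{proof}

To turn the homes into parts, we use the refinement by stars that Albrechtsen~\cite{AlbBlocks} applied to separable blocks.

\begin{theorem}\label{thm:main}
Let $\Pcal$ be an $r$-admissible set of profiles of a finite graph $G$. Then $\Pcal$ is distinguished efficiently by a canonical tree-decomposition of adhesion at most $r$ in which, for every $k$, every $k$-profile $P\in\Pcal$ inhabits a part $Z_P$ such that
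\begin{enumerate}
\item[(i)] $\abs{Z_P\sm c(P)}\leq 3k^3j(P)$;
\item[(ii)] $\abs{Z_P\cap A}\leq 4k^3\abs{A\cap B}$ for every $(A,B)\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a reduced tree-decomposition for $\Pcal$. From each $\Aut(G)$-orbit of $\Pcal$ pick one profile $P$, choose a best invariant home $Z_P$ for it, and put $Z_{\varphi P}:=\varphi(Z_P)$ for $\varphi\in\Aut(G)$. This is well defined, because the stabiliser of $P$ fixes $Z_P$. All these sets satisfy (i) and (ii) by Lemma~\ref{lem:count}.

Let $P\in\Pcal$ have order $k$ and inhabit $t$. Replace $t$ by a star whose centre has the part $Z_P$, and which has a leaf $t_C$ with part $(C\cap V_t)\cup N(C)$ for each component $C$ of $G-Z_P$ that meets $V_t$. This star is a tree-decomposition of $G[V_t]$, and its adhesion sets $N(C)$ have size less than $k$.

Consider an old edge $e$ at $t$, with separation $u\in\sigma_t$. If $\partial u\se Z_P$, attach $e$ to the centre of the star. Otherwise, recall from Lemma~\ref{lem:reduced} that $u$ hides a connected set with neighbourhood $\partial u$. This set lies in a component $C$ of $G-Z_P$, and $\partial u\se C\cup N(C)$. So $C$ is the only component of $G-Z_P$ meeting $\partial u$, and we attach $e$ to $t_C$. In both cases the new end of $e$ has a part including $\partial u$.

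Doing this for all $P\in\Pcal$ therefore gives a tree-decomposition of $G$ of adhesion at most $r$. The old edges induce the same separations as before, so it distinguishes $\Pcal$ efficiently. It is canonical: if $\varphi\in\Aut(G)$ corresponds to the automorphism $\psi$ of the old tree, extend $\psi$ by $t_C\mapsto\psi(t)_{\varphi(C)}$.

Finally, let $s$ be induced by an edge at the centre of the star for $P$, directed towards that centre. Then $\abs{s}<k$, $\partial s\se Z_P$ and $s^\circ\cap Z_P=\emptyset$. So the components of $G[s^\circ]$ are components of $G-Z_P$, and $s\in P$ by Lemma~\ref{lem:components}. Thus $P$ inhabits $Z_P$.
\end{proof}

If $P=P_k(b)$ for a separable block $b$, then (i) says that $Z_P=b$. No other part includes $b$, since the adhesion sets at $Z_P$ have size less than $k$. So Theorem~\ref{thm:main} contains \cite[Theorem~4.8]{CG}.

\begin{corollary}\label{cor:fixed}
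Theorems~\ref{thm:blocks} and~\ref{thm:profiles} hold for finite graphs.
\end{corollary}

\begin{proof}
The set of all $k$-profiles is $(k-1)$-admissible. Apply Theorem~\ref{thm:main} and Remark~\ref{rem:homes}.
\end{proof}

A robust profile is \emph{maximal} if no other robust profile includes it.

\begin{corollary}\label{cor:robust}
The maximal robust profiles of a finite graph are distinguished efficiently by a canonical tree-decomposition in which each of them, of order $k$ say, inhabits a part satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
If no separation distinguishes two profiles, then one includes the other. So the maximal robust profiles form a $\abs{V}$-admissible set.
\end{proof}

We turn to the infinite case of Theorem~\ref{thm:blocks}. A connected locally finite graph is countable, so the bound there is trivial when $j(b)$ is infinite.

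\begin{theorem}\label{thm:locfin}
Let $G$ be connected and locally finite. Then its $k$-profiles are distinguished efficiently by a canonical tree-decomposition of adhesion less than $k$ in which every $k$-block $b$ lies in a part. If $j(b)$ is finite, this part satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} for $P=P_k(b)$.
\end{theorem}

\begin{proof}
The set $\Pcal$ of all $k$-profiles of $G$ is distinguished efficiently by some canonical tree-decomposition. This is due to Carmesin, Hamann and Miraftab~\cite[Theorem~7.3]{CHM} and to Elbracht, Kneip and Teegen~\cite[Theorem~6.6]{EKT}; see the proof of \cite[Theorem~4]{AlbBlocks} for this form without robustness. We reduce it as before. Lemma~\ref{lem:components} remains valid, as deleting a finite set from $G$ leaves finitely many components.

Let $P=P_k(b)$ with $j(b)$ finite. The proof of Lemma~\ref{lem:count} for $P$ relied on the finiteness of $G$ in five further places, which we treat in turn.

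\emph{The node $t$ in Lemma~\ref{lem:reduced}.} Take $k$ vertices of $b$. Any two share a part, as no separation of order less than $k$ separates them. By the Helly property of subtrees, all lie in one part $V_t$. If $(A,B)$ is induced by an edge pointing towards $t$, then one of them lies in $B\sm A$. So $b\se B$ and $(A,B)\in P$, as required. In particular $b\se V_t$. This argument applies to any $k$-block in any tree-decomposition of adhesion less than $k$.

\emph{The existence of $\lambda(L)$ and $\mu(L)$.} The separations $(A,B)$ of least order $m$ in $L\cap P$ still form a lattice. Consider its infimum $(\bigcap A,\bigcup B)$ and its supremum $(\bigcup A,\bigcap B)$. These are separations hiding no vertex of $b$. Any finite subset of the separator of either lies in the separator of a finite meet or join. So both have order at most $m$ and lie in $P$. They also lie in $L$, since each lattice we used is closed under arbitrary non-empty infima and suprema.

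\emph{The last step of Lemma~\ref{lem:uncross}.} Every finite connected subset of the component $C$ is hidden by a single $\ell_x$, and so has fewer than $k$ neighbours in $Z$. Hence $\abs{N(C)}<k$. As $C$ avoids $b$, we get $s_C\in P$.

\emph{The finiteness of $\Xcal$.} Let $X$ be an optimal transversal. Then $J:=X\sm b$ is finite, and the proof of Lemma~\ref{lem:transversal} applies. Call a component $D$ of $G-b$ \emph{wide} if $\abs{N(D)}\geq k$. As $X$ is a home, every wide component meets $J$, so there are finitely many. Each has a finite neighbourhood, because $D-J$ has finitely many components, each with fewer than $k$ neighbours. So the union $I$ of these neighbourhoods is finite and invariant. If $I=\emptyset$, then $b$ is a home and $J=\emptyset$. Otherwise $\Gamma J$ lies within bounded distance of $I$. In both cases $\Gamma J$ is finite, and hence so is $\Xcal$. Only finitely many vertices outside $b$ have positive weight, so Construction~\ref{constr:pieces} works as before.

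\emph{The counting in Lemma~\ref{lem:exchange}.} It suffices to show that $Z\sm b$ is finite for a best invariant home $Z$. Then $n$ is finite too, since the images of $K$ are disjoint and all meet $Z\sm b$. Let $Y$ be the union of $\Gamma X\cap V_t$ and the separators of those $u\in\sigma_t$ that hide a vertex of $\Gamma J$. Then $Y\se V_t$ is invariant and $Y\sm b$ is finite. We check the hypothesis of Lemma~\ref{lem:uncross}. A vertex $x\in V_t\sm Y$ lies in a component $C$ of $G-X$, and Lemma~\ref{lem:project} turns $s_C$ into a separation in $P$ that hides $x$ and has its separator in $Y$. That separation also hides every component of $G-V_t$ adjacent to $x$. Each remaining component $D$ of $G-V_t$ has $N(D)\se Y$ and $s_D\in P$. So $Y$ includes an invariant home, as desired.

Thus Lemma~\ref{lem:count} holds for $P$. Now insert stars as in the proof of Theorem~\ref{thm:main}, but only for the profiles $P_k(b)$ with $j(b)$ finite.
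\end{proof}

Both factors in Theorem~\ref{thm:main} have to grow with $k$, even if no profiles need to be distinguished.

\begin{example}\label{ex:lower}
Let $n\geq k\geq 4$ and $1\leq m\leq(k-1)/3$. Take a clique $b=\{b_1,\dots,b_n\}$ and further disjoint cliques $Q_1,\dots,Q_n$ of size $m$. Join every vertex of $Q_i$ to $b_i$ and to all of $Q_{i+1}$, with indices modulo $n$.

The vertices outside $b$ have degree $3m<k$, while those in $b$ have degree at least $k$. So $b$ is a $k$-block fixed by $\Aut(G)$, and $\Aut(G)$ is transitive on $V\sm b$. The set $V\sm b$ is connected and has $n\geq k$ neighbours, so $b$ is not a home of $P_k(b)$. Hence, in every canonical tree-decomposition of adhesion less than $k$, the part including $b$ is all of $V$.

Let $m=1$ and let $n$ be a multiple of $k-2$. Deleting $b$ and every $(k-2)$th set $Q_i$ leaves paths with $k-3$ vertices and $k-1$ neighbours each. Thus $0<j(b)\leq n/(k-2)$, whereas the canonical part has $n$ vertices outside $b$. So the factor in Theorem~\ref{thm:blocks} must be at least $k-2$.

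Now let $m=\lfloor(k-1)/3\rfloor$ and $C=Q_1\cup\dots\cup Q_m$. Then $(A,B):=s_C$ lies in $P_k(b)$ and has order $3m$, while $\abs{A}=m^2+3m$. So the factor in Theorem~\ref{thm:profiles}\,(ii) must be at least $m/3+1>k/9$.
\end{example}

\end{document}
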